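\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{case}[theorem]{Case}
\newcommand{\wsat}{\mathrm{wsat}}

\begin{document}

\title{\bf The weak saturation number of $\boldsymbol{K_{t,t}}$ for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,F)$ is the least size of an $F$-free graph of order $n$ which can be completed to $K_n$ by adding edges one at a time, each of them creating a new copy of $F$. Kalai found $\wsat(n,K_{t,t})$ for $n\geqslant4t-4$, and his formula was later extended to $n\geqslant3t-3$. We settle all the remaining orders by proving that
$\wsat(n,K_{t,t})=\binom{2t-1}{2}+\binom{n-2t+2}{2}$ for $2t\leqslant n\leqslant3t-2$.
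More generally, for $2\leqslant s\leqslant t$ and $0\leqslant j\leqslant t-2$, we show that $\wsat(s+t+j,K_{s,t})-\binom{s+t-1}{2}$ has order $sj^2/t$, up to an error $O(j+1)$. We find this difference exactly when $t\leqslant4(s+1)/3$ and $j\geqslant2(t-s)-3$, and asymptotically in several other ranges.
\end{abstract}

\section{Introduction}

We consider finite simple graphs only. Let $F$ be a graph. A graph $G$ is {\sl weakly $F$-saturated} if it contains no copy of $F$ and its missing edges can be added one by one in such a way that every added edge lies in a copy of $F$ at the moment it is added. The {\sl weak saturation number} $\wsat(n,F)$ is the smallest number of edges of a weakly $F$-saturated graph of order $n$. This parameter goes back to Bollob\'as \cite{Bol}, and the underlying process is also studied as graph bootstrap percolation \cite{BBM}. For complete graphs, $\wsat(n,K_r)=(r-2)n-\binom{r-1}{2}$ holds for all $n\geqslant r$, by work of Lov\'asz \cite{Lov}, Frankl \cite{Fra}, Kalai \cite{Kal1}, and Alon \cite{Alo}.

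For complete bipartite graphs, no single linear formula covers all orders. Kalai \cite{Kal2} proved that
\begin{equation}\label{kalai}
\wsat(n,K_{t,t})=(t-1)n-\binom{t-1}{2}
\end{equation}
for $n\geqslant4t-4$. Kronenberg, Martins, and Morrison \cite{KMM} extended \eqref{kalai} to $n\geqslant3t-3$. For large $n$, they also found $\wsat(n,K_{t,t+1})$ exactly and $\wsat(n,K_{s,t})$ up to an additive term depending only on $s$ and $t$. Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{MMT} determined $\wsat(n,K_{2,t})$ for every $n$. They also showed that $\wsat(s+t,K_{s,t})$ equals $\binom{s+t-1}{2}$ or $\binom{s+t-1}{2}+1$, according as $s$ and $t$ are coprime or not. The orders $s+t<n<3t-3$ were taken up by Akhmejanova, Vorobyev, and Zhukovskii \cite{AVZ}, who obtained exact values for $n=s+t+1$ and bounds for larger $n$. This left $\wsat(n,K_{t,t})$ open for $2t+2\leqslant n\leqslant3t-4$. Our first result closes this gap.

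\begin{theorem}\label{bal}
For all integers $t\geqslant2$ and $n$ with $2t\leqslant n\leqslant3t-2$,
$$\wsat(n,K_{t,t})=\binom{2t-1}{2}+\binom{n-2t+2}{2}.$$
\end{theorem}

Together with \eqref{kalai}, this gives $\wsat(n,K_{t,t})$ for all $n$ and $t$. In the range of Theorem \ref{bal}, the true value exceeds the right side of \eqref{kalai} by $\binom{3t-2-n}{2}$. To state the results for unequal parts, put
$$\xi(s,t,j)=\wsat(s+t+j,K_{s,t})-\binom{s+t-1}{2}.$$

\begin{theorem}\label{near}
Let $2\leqslant s\leqslant t\leqslant4(s+1)/3$ and $0\leqslant j\leqslant t-2$, and let $r=t-s$.
\begin{itemize}
\item[{\rm(i)}] If $j\geqslant2r-3$, then $\xi(s,t,j)=\binom{r}{2}+\binom{j+2-r}{2}$.
\item[{\rm(ii)}] If $j\leqslant2r-4$, then $\lfloor(j+1)^2/4\rfloor\leqslant\xi(s,t,j)\leqslant\lfloor(j+2)^2/4\rfloor$.
\end{itemize}
\end{theorem}

By the theorem of \cite{MMT} quoted above, both bounds in (ii) are attained when $j=0$. Part (i) gives $\wsat(n,K_{t,t+1})=\binom{2t}{2}+\binom{n-2t}{2}$ for $2t+1\leqslant n\leqslant3t$, so that $\wsat(n,K_{t,t+1})$ is now known for all $n$ as well. This value agrees with the formula $(t-1)n-\binom{t-1}{2}+1$ of \cite{KMM} at $n=3t-1$ and $n=3t$. It is larger for smaller $n$, although that formula has been quoted with the range $n\geqslant3t-3$.

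The third theorem has no restriction on the ratio $t/s$.

\begin{theorem}\label{gen}
Let $2\leqslant s\leqslant t$ and $0\leqslant j\leqslant t-2$, and let $J=j+2$.
\begin{itemize}
\item[{\rm(i)}] We have $\dfrac{sJ^2}{6t}-\dfrac{J}{2}\leqslant\xi(s,t,j)\leqslant\dfrac{sJ^2}{t}+J$.
\item[{\rm(ii)}] If $t/s\to\infty$, $j/t\to0$, and $sj/t\to\infty$, then $\xi(s,t,j)=(1+o(1))\dfrac{sj^2}{2t}$.
\item[{\rm(iii)}] If $t$ is at distance at least $J$ from every multiple of $s$, then $\left|\xi(s,t,j)-\dfrac{J^2}{2\lceil t/s\rceil}\right|\leqslant J$.
\end{itemize}
\end{theorem}

The lower bounds are the main part of the work. Following Kalai \cite{Kal2}, we view edges as quadratic monomials and compute modulo the multiples of a space $U$ of linear forms. In the usual form of this method, $U$ is fixed beforehand. Here, $U$ is built along the saturation process. It is enlarged only when an added edge cannot be explained otherwise, and each enlargement uncovers further independent edges of the initial graph. A second space $W\subseteq U$ limits the number of enlargements to $j+2$. Two ingredients are borrowed. The identity in Case \ref{c2} is a form of the rotation about a hinge from rigidity theory, and Lemma \ref{wide} is a standard type of argument on codes with prescribed supports; compare \cite{DSY}. The construction in Lemma \ref{two} is a variant of those in \cite{KMM}. Theorem \ref{bal} is proved in Section \ref{sec2}, and Theorems \ref{near} and \ref{gen} are proved in Section \ref{sec3}.

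We now fix the notation. Throughout, $2\leqslant s\leqslant t$, $0\leqslant j\leqslant t-2$, and $V$ is a set of $n=s+t+j$ vertices. The number of edges of a graph $G$ is $e(G)$. We write $T+v$ and $T-v$ for adding a vertex to a set and removing a vertex from it. Let $E$ be the space of real linear forms $z=\sum_{v\in V}z_vx_v$ in the variables $x_v$. The {\sl support} of $z$ is $\{v\,|\,z_v\neq0\}$. For $T\subseteq V$, let $E_T$ be the space of forms supported in $T$, and let $z|_T=\sum_{v\in T}z_vx_v$. An edge $uv$ is identified with the monomial $x_ux_v$. For a subspace $U$ of $E$, let $UE$ be the span of the products $zz'$ with $z\in U$ and $z'\in E$. It has codimension $\binom{n-\dim U+1}{2}$ in the space of quadratic forms. A subspace $C$ of $E$ is {\sl $\delta$-wide} if each of its nonzero elements has a support of size at least $\delta$. Such a space satisfies the Singleton bound
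\begin{equation}\label{single}
\dim(C\cap E_T)\leqslant\max\{0,|T|-\delta+1\}\qquad\text{for all }T\subseteq V,
\end{equation}
since an element of $C\cap E_T$ is determined by any $|T|-\delta+1$ of its coefficients on $T$.

\section{Determination of $\boldsymbol{\wsat(n,K_{t,t})}$}\label{sec2}

In this section, we prove a lower and an upper bound on $\xi(s,t,j)$ which coincide when $s=t$. We begin with two lemmas from linear algebra. The first tells when a wide space can be enlarged.

\begin{lemma}\label{wide}
Let $C$ be a $\delta$-wide subspace of $E$ and let $T\subseteq V$ satisfy $\dim(C\cap E_T)\leqslant|T|-\delta$. Then, none of the spaces $C+E_Y$ with $|Y|=\delta-1$ contains $E_T$. Moreover, if $z$ lies in none of these spaces, then $z\notin C$ and $C+\langle z\rangle$ is $\delta$-wide.
\end{lemma}

\begin{proof}
Suppose that $E_T\subseteq C+E_Y$ with $|Y|=\delta-1$. Then, $C\cap E_{T\cup Y}$ projects onto $E_{T\setminus Y}$, so its dimension is at least $|T\setminus Y|$. Requiring the coefficients on $Y\setminus T$ to vanish gives
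$\dim(C\cap E_T)\geqslant|T\setminus Y|-|Y\setminus T|=|T|-\delta+1$, a contradiction. For the second statement, note that if $c\in C$, $\lambda\neq0$, and $c+\lambda z$ is supported in $Y$, then $z\in C+E_Y$.
\end{proof}

The second lemma measures what is gained by an enlargement.

\begin{lemma}\label{gain}
Let $\Gamma$ be a space of quadratic forms, $U$ a subspace of $E$, $z\in E\setminus U$, and $U'=U+\langle z\rangle$. If $T\subseteq V$ and $zx_y\in\Gamma+UE$ for all $y\in T$, then
$$\dim(\Gamma\cap U'E)\geqslant\dim(\Gamma\cap UE)+|T|-\dim(U\cap E_T).$$
\end{lemma}

\begin{proof}
The difference $\dim(\Gamma\cap U'E)-\dim(\Gamma\cap UE)$ is the dimension of $((\Gamma+UE)\cap U'E)/UE$, and this space contains the image of $zE_T$. The quotient of the polynomial ring by the ideal generated by $U$ is again a polynomial ring, in which $z\neq0$. Hence, the image of $zE_T$ has the same dimension as the image of $E_T$ in $E/U$, namely $|T|-\dim(U\cap E_T)$.
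\end{proof}

The next lemma contains the main argument. The process defined in its proof will be used again in Section \ref{sec3}.

\begin{lemma}\label{process}
Let $G$ be a weakly $K_{s,t}$-saturated graph on $V$. Then, there are integers $k\leqslant j+2$ and $d_1,\ldots,d_k\in\{0,1,\ldots,t-s\}$ such that, with $c_i=i-1-d_i$,
\begin{equation}\label{main}
e(G)\geqslant\binom{s+t-1}{2}+\sum_{i=1}^kc_i+(s-1)(j+2-k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the span of the edges of $G$, so that $\dim\Gamma=e(G)$. Fix an order in which the missing edges of $G$ can be added. We go through this order and maintain two subspaces $W\subseteq U$ of $E$, both initially zero. Some steps will be called {\sl critical}. The $i$th critical step defines a number $d_i$, a form $a_i$, and possibly a form $b_i$. At any moment, $k$ denotes the number of critical steps so far and $I$ is the set of indices $i$ for which $b_i$ has been defined. The following properties will hold after every step.
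\begin{itemize}
\item[(P.1)] All edges of $G$ and all edges added so far belong to $\Gamma+UE$.
\item[(P.2)] The space $U$ is $s$-wide, and the forms $a_1,\ldots,a_k$ and $b_i$, $i\in I$, are a basis of it.
\item[(P.3)] The span $U_{\rm b}$ of the forms $b_i$, $i\in I$, is $t$-wide.
\item[(P.4)] The space $W$ is $(s+t-1)$-wide, has dimension $k$, and contains $a_i+b_i$ for all $i\in I$.
\item[(P.5)] We have $\dim(\Gamma\cap UE)\geqslant\sum_{i=1}^k(t-1-d_i)+(s-1)|I|$.
\end{itemize}
They are trivially true at the start. Consider a step in which an edge $uv$ completes a copy of $K_{s,t}$ with parts $A$ and $B$, where $|A|=s$, $|B|=t$, $u\in A$, and $v\in B$. By (P.1), all edges between $A$ and $B$ other than $uv$ lie in $\Gamma+UE$. There are three cases.

\begin{case}\label{c1}
Some $z\in U\cap E_A$ has $z_u\neq0$, or some $z\in U\cap E_B$ has $z_v\neq0$.
\end{case}

The product $zx_v$, respectively $zx_u$, belongs to $UE$. It is a combination of edges between $A$ and $B$ in which $uv$ has a nonzero coefficient. So, $uv\in\Gamma+UE$ and we change nothing.

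\begin{case}\label{c2}
$\dim(W\cap E_{A\cup B})\geqslant2$.
\end{case}

Take independent forms $w,w'\in W\cap E_{A\cup B}$. By (P.4), no nonzero combination of them vanishes at both $u$ and $v$, so $w_uw'_v-w'_uw_v\neq0$. We have
$$w|_A\,w'-w'|_A\,w=w|_A\,w'|_B-w'|_A\,w|_B.$$
The left side belongs to $UE$. The right side is a combination of edges between $A$ and $B$ in which $uv$ has the coefficient $w_uw'_v-w'_uw_v$. Again, $uv\in\Gamma+UE$ and we change nothing.

\begin{case}\label{c3}
Neither of the previous cases applies.
\end{case}

We declare this step to be critical, say the $i$th one, and put
$$A_i=A,\qquad B_i=B,\qquad B_i'=B-v,\qquad d_i=\dim(U\cap E_{B_i'}).$$
By (P.2) and \eqref{single}, $d_i\leqslant t-s$. A nonzero element of $U\cap E_A$ would have support $A$, and a nonzero element of $U_{\rm b}\cap E_B$ would have support $B$. As Cases \ref{c1} and \ref{c2} do not apply, it follows that
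\begin{equation}\label{crit}
U\cap E_A=0,\qquad U_{\rm b}\cap E_B=0,\qquad U\cap E_B=U\cap E_{B_i'},\qquad\dim(W\cap E_{A\cup B})\leqslant1.
\end{equation}
Choose $a\in E_A$ and $b\in E_B$ whose coefficients on $A$ and $B$ are algebraically independent over the field generated by the coefficients of all forms chosen earlier. Thus, $a$ avoids every subspace which is spanned by earlier forms and variables and does not contain $E_A$. The same is true for $a+b$ and $E_{A\cup B}$, and for $b$ and $E_B$, where for $b$ we count $a$ among the earlier forms.

Set $a_i=a$ and $U'=U+\langle a\rangle$. By \eqref{crit} and Lemma \ref{wide}, $a\notin U$ and $U'$ is $s$-wide. Since $ax_v\in U'E$ and $a_u\neq0$, we have $uv\in\Gamma+U'E$, which will give (P.1). Lemma \ref{gain}, with $z=a$ and $T=B_i'$, yields
\begin{equation}\label{gaina}
\dim(\Gamma\cap U'E)\geqslant\dim(\Gamma\cap UE)+t-1-d_i.
\end{equation}

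First, assume that $\dim(U'\cap E_B)\leqslant t-s$. Set $b_i=b$, and replace $U$ by $U'+\langle b\rangle$ and $W$ by $W+\langle a+b\rangle$. In view of \eqref{crit}, Lemma \ref{wide} applies to each of the triples
$$(C,\delta,T)=(U',s,B),\qquad(U_{\rm b},t,B),\qquad(W,s+t-1,A\cup B),$$
and gives (P.2), (P.3), and (P.4), respectively. Since $U'$ is $s$-wide, $U'\cap E_{A-u}=0$. So, Lemma \ref{gain}, applied to $U'$ with $z=b$ and $T=A-u$, gains a further $s-1$ dimensions. Along with \eqref{gaina}, this gives (P.5).

Next, assume that $\dim(U'\cap E_B)\geqslant t-s+1$. We discard $b$ and replace $U$ by $U'$. Properties (P.2), (P.3), and (P.5) then hold, and it remains to enlarge $W$. In this paragraph, $U$ still denotes the old space. Since $\dim(U\cap E_B)=d_i\leqslant t-s$, we have $a\in U+E_B$, and so $E_A\subseteq U+E_B$ by the choice of $a$. Hence, $D=U'\cap E_{A\cup B}$ projects onto $E_A$ with kernel $U'\cap E_B$, which shows that $\dim D\geqslant t+1$. As $D$ is $s$-wide, its projection to any $t+1$ coordinates in $A\cup B$ is injective and therefore surjective. If $|Y|=s+t-2$, then $|V\setminus Y|=j+2\leqslant t+1$, and consequently $D+E_Y=E_{A\cup B}+E_Y$. By \eqref{crit} and Lemma \ref{wide}, none of the finitely many spaces $W+E_Y$ with $|Y|=s+t-2$ contains $D$. Pick $w\in D$ outside all of them and replace $W$ by $W+\langle w\rangle$. Lemma \ref{wide} gives (P.4).

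\medskip

Now, assume that all edges have been added. The first step was critical, so $k\geqslant1$. By (P.4) and \eqref{single}, the supports of the elements of $W$ cover at least $s+t-2+k$ vertices. In particular, $k\leqslant j+2$. The space $\Gamma+UE$ contains every monomial $x_ux_v$ with $u\neq v$. It therefore also contains $x_v^2$ whenever $v$ lies in the support of some $z\in U$, as is seen by expanding $zx_v$. Thus, its codimension is at most $j+2-k$. Writing $m=\dim U=k+|I|$, we obtain from (P.5) that
$$e(G)\geqslant\sum_{i=1}^k(t-1-d_i)+(s-1)(m-k)+\binom{n-m+1}{2}-(j+2-k).$$
The function $(s-1)m+\binom{n-m+1}{2}$ is nonincreasing in the integer $m$ up to $m=n-s+2$. Also, $m\leqslant2k\leqslant2j+4\leqslant n-s+2$, since $j\leqslant t-2$. So, we may replace $m$ by $2k$, and we get $e(G)\geqslant c_1+\cdots+c_k+\Phi(k)$, where
$$\Phi(k)=k(s+t-2)-\binom{k}{2}+\binom{n-2k+1}{2}-(j+2-k).$$
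A direct calculation shows that $\Phi(j+2)=\binom{s+t-1}{2}$ and that, for $\ell\leqslant j+1$,
$$\Phi(\ell)-\Phi(\ell+1)=s+t+2j-3\ell\geqslant s+t-j-3\geqslant s-1.$$
Hence, $\Phi(k)\geqslant\binom{s+t-1}{2}+(s-1)(j+2-k)$, and \eqref{main} follows.
\end{proof}

If $s=t$, then every $d_i$ is zero and $c_i=i-1$. As $j+1\leqslant t-1$, the last two terms of \eqref{main} add up to at least $0+1+\cdots+(j+1)$. This proves the following.

\begin{corollary}\label{ballow}
We have $\xi(t,t,j)\geqslant\binom{j+2}{2}$.
\end{corollary}

We turn to upper bounds. Call a sequence $F_1,\ldots,F_\ell$ of copies of $K_{s,t}$ on $V$ {\sl irredundant} if each $F_i$ has an edge $e_i$ lying in none of $F_1,\ldots,F_{i-1}$. An edge is {\sl covered} if it lies in a member of the sequence.

\begin{observation}\label{seq}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] If some irredundant sequence has length at least $(j+1)n-\binom{j+2}{2}-\omega$, then $\xi(s,t,j)\leqslant\omega$.
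\item[{\rm(ii)}] Let $v\in P\subseteq V'\subseteq V$, where $|P|\in\{s,t\}$ and $|V'|=s+t+j'$ with $j'\geqslant0$. If an irredundant sequence leaves at least $q$ edges from $v$ to $V'\setminus P$ uncovered, then it can be extended by $\min\{q,j'+1\}$ copies of $K_{s,t}$ which lie inside $V'$ and have $P$ as a part.
\end{itemize}
\end{observation}

\begin{proof}
The graph $K_n-\{e_1,\ldots,e_\ell\}$ is completed by adding $e_1,\ldots,e_\ell$ in this order. As long as it contains a copy of $K_{s,t}$, we may delete an edge of that copy and still complete the graph. So, $\wsat(n,K_{s,t})\leqslant\binom n2-\ell$. Part (i) follows, since $\binom n2-(j+1)n+\binom{j+2}{2}=\binom{s+t-1}{2}$. For (ii), choose $\min\{q,j'+1\}$ vertices $y\in V'\setminus P$ with $vy$ uncovered, and a set $T\subseteq V'\setminus P$ of size $s+t-|P|-1$ avoiding them. Append the copies with parts $P$ and $T+y$.
\end{proof}

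We refer to an application of (ii) as {\sl treating $v$ with $P$ in $V'$}. The resulting numbers of copies will be added up by means of the inequality
\begin{equation}\label{tri}
\sum_{q=0}^{p-1}\min\{q,d\}\geqslant pd-\binom{d+1}{2},
\end{equation}
which is valid for all nonnegative integers $p$ and $d$.

\begin{lemma}\label{two}
With $r=t-s$, we have $\xi(s,t,j)\leqslant\binom{j+2}{2}-r\max\{0,j+2-r\}$.
\end{lemma}

\begin{proof}
Partition $V$ into sets $R$ and $L$ with $|R|=t-1$ and $|L|=s+j+1$. If $0<r<j+2$, fix $A_0\subseteq R$ of size $s-1$ and $B_0\subseteq L$ of size $t-1$, and start with the $r(j+2-r)$ copies having parts $A_0+x$ and $B_0+y$, where $x\in R\setminus A_0$ and $y\in L\setminus B_0$. The edge $xy$ lies in only one of them. Otherwise, start with the empty sequence.

Next, treat the vertices $v\in L$ one after another with $R+v$ in $V$. When $v$ is treated, its edges to the later vertices of $L$ are uncovered. No edge inside $R$ has been covered so far. Finally, treat the vertices $v\in R$ one after another with $v$ and $s-1$ vertices of $L$, again in $V$. When $v$ is treated, its edges to the later vertices of $R$ are uncovered. By \eqref{tri}, these two stages supply at least $(j+1)n-2\binom{j+2}{2}$ copies. The assertion follows from Observation \ref{seq}(i).
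\end{proof}

Corollary \ref{ballow} and Lemma \ref{two}, applied with $s=t$ and $j=n-2t$, together prove Theorem \ref{bal}.

\section{The value of $\boldsymbol{\wsat(n,K_{s,t})}$ for unequal parts}\label{sec3}

When $t>s$, there is room for several disjoint sets of size about $s$, and a better construction divides the $j$ extra vertices among them.

\begin{lemma}\label{blocks}
Let $m\geqslant2$ and let $\beta_1,\ldots,\beta_m$ be nonnegative integers with sum $j$ such that $\beta_1+1+(m-2)(s-1)\leqslant t-s$. Then,
$$\xi(s,t,j)\leqslant\binom{\beta_1+2}{2}+\sum_{i=2}^m\binom{\beta_i+1}{2}.$$
\end{lemma}

\begin{proof}
Let $j_i=\beta_1+\cdots+\beta_i$ and $\omega_i=\binom{\beta_1+2}{2}+\sum_{\ell=2}^i\binom{\beta_\ell+1}{2}$. Fix sets $V_1\subseteq\cdots\subseteq V_m=V$ with $|V_i|=s+t+j_i$. For $i=1,\ldots,m$, we construct a set $X_i\subseteq V_i$ of size $s+\beta_1+1+(i-1)(s-1)$ and an irredundant sequence of length at least $(j_i+1)|X_i|-\omega_i$ such that every covered edge lies inside $V_i$ and meets $X_i$.

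For $i=1$, take disjoint sets $R,Z\subseteq V_1$ with $|R|=s-1$ and $|Z|=\beta_1+2$, and let $X_1=R\cup Z$. Note that $|V_1\setminus X_1|=t-1\geqslant\beta_1+1$. Treat each $v\in Z$ with $R+v$ in $V_1$, using its edges to $V_1\setminus X_1$. This gives $\beta_1+1$ copies for each $v$ and covers no edge inside $R$. Then, treat each $v\in R$ with $(V_1\setminus X_1)+v$ in $V_1$, using its edges to the later vertices of $R$. By \eqref{tri}, the total length is at least $(j_1+1)|X_1|-\omega_1$.

Assume that the construction is done for some $i<m$. By the hypothesis, $|X_i|\leqslant t$. So, there are disjoint sets $R,D\subseteq V_i\setminus X_i$ with $|R|=s-1$ and $|D|=j_i+1$. For each $x\in X_i$ and $y\in V_{i+1}\setminus V_i$, append the copy with parts
$$R+x\qquad\text{and}\qquad\big(V_i\setminus(R\cup D\cup\{x\})\big)+y.$$
It is the only copy so far that contains $xy$. We have gained $\beta_{i+1}|X_i|$ copies, and no edge inside $R\cup D$ is covered. Now, treat each $v\in R$ with $v$ and $s-1$ vertices of $X_i$ in $V_{i+1}$, using its edges to $D$ and to the later vertices of $R$. By \eqref{tri}, this gives
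$$\sum_{q=0}^{s-2}\min\{q+j_i+1,\,j_{i+1}+1\}\geqslant(s-1)(j_{i+1}+1)-\binom{\beta_{i+1}+1}{2}$$
copies. Thus, $X_{i+1}=X_i\cup R$ has the required properties.

Finally, treat each $v\in V\setminus X_m$ with $v$ and $s-1$ vertices of $X_m$ in $V$, using its edges to the later vertices of $V\setminus X_m$. By \eqref{tri}, the length becomes at least $(j+1)n-\binom{j+2}{2}-\omega_m$, and Observation \ref{seq}(i) applies.
\end{proof}

For the lower bounds, fix a weakly $K_{s,t}$-saturated graph on $V$ with the minimum number of edges, and run the process from the proof of Lemma \ref{process} on it. We keep the notation of that proof. The following lemma shows that $c_i$ can be small only if almost all of the earlier sets $A_\ell$ lie essentially inside $B_i'$.

\begin{lemma}\label{small}
For every $i\leqslant k$, we have $c_i\geqslant0$. If $c_i\leqslant s-2$, then there is a set $Y_i\supseteq B_i'$ with $|Y_i\setminus B_i'|\leqslant c_i$ such that $A_\ell\subseteq Y_i$ for all but at most $c_i$ indices $\ell<i$.
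\end{lemma}

\begin{proof}
Consider $U$ just before the $i$th critical step. Form the matrix whose rows are the basis vectors in (P.2) and whose columns are indexed by $V\setminus B_i'$. Its rank is $\dim U-d_i$, and its nonzero entries are algebraically independent. The rank of such a matrix equals the least number of rows and columns that contain all its nonzero entries; see \cite{Edm}. Take such a cover, let $h$ be the number of its columns, and let $Y_i$ consist of these columns and $B_i'$. Then, $|Y_i|=t-1+h$, and the $d_i+h$ rows outside the cover are supported in $Y_i$. So, the sets
$$P=\{\ell<i\,|\,A_\ell\subseteq Y_i\}\qquad\text{and}\qquad Q=\{\ell<i\,|\,\ell\in I\text{ and }B_\ell\subseteq Y_i\}$$
satisfy $|P|+|Q|\geqslant d_i+h$. Therefore,
\begin{equation}\label{pq}
c_i\geqslant\big(i-1-|P\cup Q|\big)+h-|P\cap Q|.
\end{equation}
For $\ell\in P\cap Q$, the forms $a_\ell+b_\ell$ are independent elements of $W\cap E_{Y_i}$. If $P\cap Q\neq\varnothing$, then (P.4) and \eqref{single} give $|P\cap Q|\leqslant h-s+1$, and so $c_i\geqslant s-1$. If $P\cap Q=\varnothing$, then \eqref{pq} gives $c_i\geqslant h\geqslant0$. Moreover, $|Q|\leqslant h$ by (P.3) and \eqref{single}, so \eqref{pq} also gives $c_i\geqslant i-1-|P|$. The assertion follows.
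\end{proof}

\begin{lemma}\label{count}
For $0\leqslant c\leqslant s-2$, let
$$M_c=1+\left\lfloor\frac{t-1}{s-c}\right\rfloor\qquad\text{and}\qquad\nu_c=\min\{c+1+t-s,\,(c+1)M_c\}.$$
Then, $\xi(s,t,j)\geqslant\sum_{c=0}^{s-2}\max\{0,j+2-\nu_c\}$.
\end{lemma}

\begin{proof}
Let $\mathcal C_c=\{i\leqslant k\,|\,c_i\leqslant c\}$. Since every $c_i$ is nonnegative, \eqref{main} implies that
$$\xi(s,t,j)\geqslant\sum_{c=0}^{s-2}\big(j+2-|\mathcal C_c|\big),$$
and all terms of this sum are nonnegative. So, it suffices to prove that $|\mathcal C_c|\leqslant\nu_c$. From $c_i\geqslant i-1-(t-s)$, we get $|\mathcal C_c|\leqslant c+1+t-s$.

To obtain the other bound, start with $\mathcal C_c$ and repeat the following until no index remains. Select the largest remaining index $i$, and delete it together with all remaining indices $\ell$ for which $A_\ell\nsubseteq Y_i$. By Lemma \ref{small}, each round deletes at most $c+1$ indices. Let $i_1>\cdots>i_M$ be the selected indices. We show that $M\leqslant M_c$, and we may assume that $M\geqslant2$. The sets $A_{i_2},\ldots,A_{i_M}$ lie in $Y_{i_1}$, which has at most $t-1+c$ elements. Since $A_i$ is disjoint from $B_i'$, each $A_{i_p}$ has at least $s-c$ vertices outside $Y_{i_p}$, and these vertices lie in no $A_{i_q}$ with $q>p$. Hence, $s+(M-2)(s-c)\leqslant t-1+c$. This means that $(M-1)(s-c)\leqslant t-1$, as required.
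\end{proof}

We can now prove the two remaining theorems.

\begin{proof}[Proof of Theorem \ref{near}]
The hypothesis $3t\leqslant4s+4$ implies that $r\leqslant s$. It also implies that $2(s-c)>t-1$, and so $M_c\leqslant2$, whenever $c\leqslant r-2$. Thus, for all $c\leqslant s-2$, we have $\nu_c\leqslant c+1+\min\{c+1,r\}$. The right side is the number of terms not exceeding $c$ in the list
$$0,1,\ldots,r-1,\quad0,1,2,\ldots.$$
For $c\geqslant s-1$, this number is at least $t\geqslant j+2$. By Lemma \ref{count}, $\xi(s,t,j)$ is therefore at least the sum of the $j+2$ smallest terms of the list.

If $j\geqslant2r-3$, then this sum is $\binom r2+\binom{j+2-r}{2}=\binom{j+2}{2}-r(j+2-r)$, which matches Lemma \ref{two}. If $j\leqslant2r-4$, then the smallest terms are $0,0,1,1,2,2,\ldots$ and their sum is $\lfloor(j+1)^2/4\rfloor$. In this case, Lemma \ref{blocks} applies with $m=2$, $\beta_1=\lfloor j/2\rfloor$, and $\beta_2=\lceil j/2\rceil$, and it gives $\xi(s,t,j)\leqslant\lfloor(j+2)^2/4\rfloor$.
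\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Call a real number $\mu\geqslant1$ {\sl admissible} if every integer $c\geqslant0$ with $(c+1)\mu\leqslant J$ satisfies $c\leqslant s-2$ and $M_c\leqslant\mu$. For an admissible $\mu$, Lemma \ref{count} and the trapezoid inequality for convex functions give
\begin{equation}\label{adm}
\xi(s,t,j)\geqslant\sum_{\ell\geqslant1}\max\{0,J-\ell\mu\}\geqslant\frac{J^2}{2\mu}-\frac J2.
\end{equation}
For the upper bounds, note that if $p$ nonnegative integers $\beta$ with sum $j$ are as equal as possible, then
\begin{equation}\label{equal}
\sum\binom{\beta+1}{2}\leqslant\frac j2\left\lceil\frac jp\right\rceil+\frac j2\leqslant\frac{j^2}{2p}+j.
\end{equation}
If $t>s$, we may apply Lemma \ref{blocks} with $\beta_1=0$ and $m-1=\lceil(t-s)/(s-1)\rceil\geqslant(t-s)/s$. By \eqref{equal}, this yields
\begin{equation}\label{up}
\xi(s,t,j)\leqslant\frac{sj^2}{2(t-s)}+j+1.
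\end{equation}

(i) Let $\mu=3t/s$. If $(c+1)\mu\leqslant J\leqslant t$, then $c+1\leqslant s/3$, and so $c\leqslant s-2$ and $M_c\leqslant1+2t/s\leqslant\mu$. The lower bound follows from \eqref{adm}. The upper bound follows from Lemma \ref{two} if $t\leqslant2s$, and from \eqref{up} if $t>2s$.

(ii) We may assume that $J\leqslant t/2$. Let $\mu=1+t^2/(s(t-J))$. If $(c+1)\mu\leqslant J$, then $c+1\leqslant sJ/t\leqslant s/2$. Hence, $c\leqslant s-2$ and $s-c\geqslant s(t-J)/t$, which shows that $\mu$ is admissible. Under the hypotheses, $\mu=(1+o(1))t/s$, $j\to\infty$, and $j=o(sj^2/t)$. The assertion follows from \eqref{adm} and \eqref{up}.

(iii) Let $m=\lceil t/s\rceil$. The hypothesis gives $m\geqslant2$, $J\leqslant s/2$, and $(m-1)s+J\leqslant t\leqslant ms-J$. If $(c+1)m\leqslant J$, then $c\leqslant s-2$ and $m(s-c)>t-1$, so that $M_c\leqslant m$. Thus, $\mu=m$ is admissible, and \eqref{adm} gives the lower bound. For the upper bound, let $\beta_1\leqslant\cdots\leqslant\beta_m$ have sum $j$ and be as equal as possible. Since $\beta_1+1\leqslant J\leqslant t-(m-1)s$, Lemma \ref{blocks} applies. Together with \eqref{equal}, it gives
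$$\xi(s,t,j)\leqslant\frac{j^2}{2m}+j+\frac jm+1\leqslant\frac{J^2}{2m}+J.\qedhere$$
\end{proof}

For $s\geqslant3$ and $j\geqslant1$, the bounds of this section do not in general meet outside the range of Theorem \ref{near}(i). The case $j=0$ shows that an exact formula covering all $s$, $t$, and $j$ will have to involve the arithmetic of $s$ and $t$.

\end{document}
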